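\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Gh}{\widehat\Gamma}

\begin{document}
\title[A short proof of the classification of GMRAs]{A Short Proof of the Classification of Generalized Multiresolution Analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baggett, Furst, Merrill and Packer classified generalized multiresolution analyses (GMRAs) by pairs $(m,H)$, where $m$ is a multiplicity function and $H$ is a matrix-valued filter not equivalent to an eigenfilter. We give a short proof that starts from Stone's Theorem. One identity, checked by comparing Fourier coefficients, yields the filter equation, the equivalence relation on filters and the eigenfilter criterion. No complementary filters, direct limits, martingales or recurrence arguments are needed. The hypothesis that $m$ be finite almost everywhere is weakened to finiteness on a set of positive measure, and an example shows that this much is necessary.
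\end{abstract}

\maketitle

\section{Introduction}

A generalized multiresolution analysis (GMRA) is an increasing chain of subspaces of a Hilbert space, obtained by repeatedly dilating one translation-invariant subspace $V_0$. In the multiresolution analyses of Mallat (\cite{Ma}) and Meyer, the translates of one vector form an orthonormal basis of $V_0$. Baggett, Medina and Merrill (\cite{BMM}) dropped this requirement in order to account for every orthonormal wavelet in $L^2(\mathbb R^d)$. Such chains were later found in function spaces on fractals (\cite{DJ}) and in direct limits (\cite{BLMPR}, \cite{BLPRR}). Baggett, Furst, Merrill and Packer (\cite{BFMP}) then classified them up to unitary equivalence. This paper gives a simpler proof of their theorem.

The setting is a countable abelian group $\Gamma$ with an injective endomorphism $\alpha$, whose range has finite index $N>1$ and for which $\bigcap_n\alpha^n(\Gamma)=\{0\}$. A separable Hilbert space $\mathcal H$ carries a unitary representation $\pi$ of $\Gamma$ and a unitary operator $\delta$ with
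\begin{equation}\label{piconj}
\delta^{-1}\pi_\gamma\delta=\pi_{\alpha(\gamma)},\qquad \gamma\in\Gamma.
\end{equation}
Suppose that $\pi|_{V_0}$ has absolutely continuous spectrum and a finite multiplicity function $m$. In the spectral picture, $\delta^{-1}|_{V_0}$ becomes the Ruelle operator $S_H$ of a matrix-valued filter $H$. The theorem of \cite[Section 4]{BFMP} says that $m$ and the equivalence class of $H$ form a complete invariant, and that the only pairs that fail to occur are those in which $H$ is equivalent to an ``eigenfilter.''

The existing proof has two substantial parts. The first builds a GMRA from $(m,H)$. In \cite{BFMP} this uses a complementary filter, Cuntz-like relations, and a tower of measure spaces defined through a Borel cross-section. If an explicit model is not required, the direct limit of \cite[Theorem 5]{BLMPR} can be used instead. The second and harder part decides when $S_H$ is a pure isometry. It is quoted in \cite{BFMP} from \cite[Theorem 3]{BFMP1}, which extends a scalar theorem of Bratteli and Jorgensen (\cite[Theorem 3.1]{BJ}). The argument there proves a filter equation for $n$-fold products of matrices, applies the reverse martingale convergence theorem, and uses ergodicity to follow almost every orbit back to the set where $m$ is smallest. The scalar criterion in \cite[Theorem 3.1]{BLPRR} also depends on reverse martingales. More recently, Ionescu and Muhly (\cite{IM}) have approached the scalar and low-pass purity criteria through groupoids.

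Our proof rests on the identity
\[
L^n[Xf,Xg]=[f,g]
\]
of Lemma \ref{key}. Here $[f,g]$ is the pointwise inner product, $L$ averages over preimages under the dual of $\alpha$, and $X$ is any isometry that converts translation by $\gamma$ into translation by $\alpha^n(\gamma)$. Its proof takes one line and does not mention filters. The case $n=1$ gives the filter equation, and the case $n=0$ gives the equivalence relation. Letting $n\to\infty$ gives the purity criterion, through the single inequality (\ref{rank}). Only convergence in $L^1$ is needed, and this is evident on trigonometric polynomials. For the construction, we write down an explicit direct sum built from the orthogonal complement of the range of $S_H$.

Several ingredients come from earlier work. For $X=S_H^n$, versions of the identity were obtained in \cite[Section 4]{BLMPR} and \cite[Section 2]{BFMP1} by expanding matrix products. The idea of bounding a dimension by counting nearly orthonormal vectors in a fiber is from \cite{BFMP1}. The reduction of equivalence to the core subspace, and the passage from eigenvectors to eigenfilters, follow \cite{BFMP}. Our model is the classical minimal unitary extension of an isometry (\cite{Sch}), whose covariant version appears abstractly in \cite[Section 3]{DJ2} and \cite{BLMPR}. The contribution here is the shorter route through these ideas. Apart from basic Fourier analysis, the only result we assume is Stone's Theorem with multiplicities, which is needed even to state the classification.

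Section \ref{gmras} proves the identity and obtains filters from it. Section \ref{construction} gives the model, and Section \ref{equivalence} proves the purity criterion and the classification. Throughout, $m$ need only be finite on a set of positive measure, a hypothesis familiar from \cite{Bow} and \cite{BFMP1}. The examples in Section \ref{examples} show that this covers more GMRAs than \cite{BFMP} does, and that the hypothesis cannot be removed.

\section{GMRAs, brackets and filters}
\label{gmras}

\begin{definition}
Let $\pi$ and $\delta$ satisfy (\ref{piconj}). A {\bf GMRA} relative to $\pi$ and $\delta$ is an increasing sequence $V_j=\delta^j(V_0)$, $j\in\mathbb Z$, of closed subspaces of $\mathcal H$, with dense union and zero intersection, whose {\bf core} $V_0$ is $\pi$-invariant.
\end{definition}

Let $\mu$ be normalized Haar measure on $\Gh$. Functions on $\Gh$ are Borel, and relations between them are understood to hold $\mu$-almost everywhere. Inner products are linear in the first variable. We write $\varepsilon_1,\varepsilon_2,\ldots$ for the standard basis of $\ell^2$, and regard $\C^r$ as the span of its first $r$ members, with $\C^\infty=\ell^2$.

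For $m:\Gh\to\{0,1,\ldots,\infty\}$, put $\sigma_i=\{m\geq i\}$ and $\K_m=\bigoplus_{i\geq1}L^2(\sigma_i,\mu)$. Thus $\K_m$ consists of the square-integrable functions $f$ with $f(\omega)\in\C^{m(\omega)}$. The group $\Gamma$ acts on $\K_m$ by $(\rho_\gamma f)(\omega)=\omega(\gamma)f(\omega)$. If $C_i=\chi_{\sigma_i}\varepsilon_i$, then the vectors $\rho_\gamma C_i$ span a dense subspace.

We use Stone's Theorem in the following form (see \cite[Proposition 1]{BMM} or \cite[Section 1]{BLMPR}). \emph{If the spectral measure of $\pi|_{V_0}$ is absolutely continuous with respect to $\mu$, then there are a function $m$, unique up to null sets, and a unitary $J:V_0\to\K_m$ with $J\pi_\gamma=\rho_\gamma J$ on $V_0$ for all $\gamma$.} We call a GMRA {\bf admissible} if this absolute continuity holds and $m$ is finite on a set of positive measure.

The dual endomorphism $\alpha^*(\omega)=\omega\circ\alpha$ is an $N$-to-one covering map of $\Gh$ onto itself, and it preserves $\mu$. For a function $u$ on $\Gh$, set
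\[
(Lu)(\omega)=\frac1N\sum_{\alpha^*(\zeta)=\omega}u(\zeta).
\]
The Fourier coefficients of $u\in L^1(\Gh)$ are $\widehat u(\gamma)=\int\omega(\gamma)u(\omega)\,d\mu(\omega)$. The next lemma is standard. Its last assertion expresses the exactness of $\alpha^*$.

\begin{lemma}\label{average}
The operator $L$ is a contraction on $L^1(\Gh)$, and $\widehat{Lu}=\widehat u\circ\alpha$. For every $u\in L^1(\Gh)$, the functions $L^nu$ converge in $L^1$ to the constant $\int u\,d\mu$.
\end{lemma}

\begin{proof}
The function $(Lu)\circ\alpha^*$ is the average of the translates of $u$ by $\ker\alpha^*$. Hence $\int Lu\,d\mu=\int u\,d\mu$ whenever $u$ is nonnegative or integrable. The first two claims now follow by integrating $|Lu|\leq L|u|$ and $e_\gamma Lu=L(e_{\alpha(\gamma)}u)$, where $e_\gamma(\omega)=\omega(\gamma)$.

If $\widehat u$ has finite support, then for large $n$ no nonzero point of that support lies in $\alpha^n(\Gamma)$, so $L^nu$ is the constant $\widehat u(0)$. Such $u$ are dense in $L^1$, and the $L^n$ are contractions.
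\end{proof}

For $f,g\in\K_m$, define the {\bf bracket} $[f,g]\in L^1(\Gh)$, as in the theory of shift-invariant spaces (\cite{BDR}), by
\[
[f,g](\omega)=\langle f(\omega),g(\omega)\rangle .
\]
Its Fourier coefficient at $\gamma$ is $\langle\rho_\gamma f,g\rangle$. For $n\geq0$, call an operator $X$ on $\K_m$ {\bf $n$-covariant} if $X\rho_\gamma=\rho_{\alpha^n(\gamma)}X$ for all $\gamma$.

\begin{lemma}\label{key}
If $X$ is an $n$-covariant isometry, then $L^n[Xf,Xg]=[f,g]$ for all $f,g\in\K_m$.
\end{lemma}

\begin{proof}
The two sides have the same Fourier coefficients, since
\[
\langle\rho_{\alpha^n(\gamma)}Xf,Xg\rangle=\langle X\rho_\gamma f,Xg\rangle=\langle\rho_\gamma f,g\rangle.\qedhere
\]
\end{proof}

\begin{definition}
Let $n$ be $0$ or $1$. A {\bf filter of order $n$} for $m$ is a matrix $H=[h_{i,j}]_{i,j\geq1}$ of functions on $\Gh$ such that $h_{i,j}$ vanishes off $\sigma_j$ and
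\begin{equation}\label{filter}
\sum_{\alpha^{*n}(\zeta)=\omega}\ \sum_j h_{i,j}(\zeta)\overline{h_{k,j}(\zeta)}=N^n\delta_{i,k}\,\chi_{\sigma_i}(\omega)
\end{equation}
for all $i$ and $k$. The word {\bf filter} alone means a filter of order $1$.
\end{definition}

Integrating (\ref{filter}) with $k=i$ shows that the $i$th row $h_i$ of $H$ belongs to $\K_m$. The equation therefore says that $L^n[h_i,h_k]=[C_i,C_k]$.

\begin{prop}\label{dictionary}
Let $n$ be $0$ or $1$. The formula
\begin{equation}\label{ruelle}
(Xf)(\omega)=H^t(\omega)f(\alpha^{*n}(\omega))=\sum_i f_i(\alpha^{*n}(\omega))\,h_i(\omega)
\end{equation}
defines a bijection from the filters $H$ of order $n$ onto the $n$-covariant isometries $X$ of $\K_m$. Its inverse is given by $h_i=XC_i$. If $m$ has a filter of order $1$, then
\begin{equation}\label{consistency}
m(\omega)\leq\sum_{\alpha^*(\zeta)=\omega}m(\zeta).
\end{equation}
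\end{prop}

\begin{proof}
Let $H$ be a filter of order $n$. By (\ref{filter}), for almost every $\omega$ the vectors
\[
v_i(\omega)=N^{-n/2}\bigl(h_i(\zeta)\bigr)_{\alpha^{*n}(\zeta)=\omega}\ \in\bigoplus_{\alpha^{*n}(\zeta)=\omega}\C^{m(\zeta)}
\]
are orthonormal for $i\leq m(\omega)$ and zero for $i>m(\omega)$. This gives (\ref{consistency}) when $n=1$, and shows that each $H(\zeta)$ is a bounded matrix. It also shows that, for $f\in\K_m$, the series $\sum_if_i(\omega)v_i(\omega)$ converges to a vector of norm $\|f(\omega)\|$. In other words, (\ref{ruelle}) converges almost everywhere and $L^n(\|(Xf)(\cdot)\|^2)=\|f(\cdot)\|^2$. Integrating, we find that $X$ is an isometry of $\K_m$. It is $n$-covariant by (\ref{ruelle}), and $XC_i=h_i$ because $v_i$ vanishes off $\sigma_i$.

Conversely, let $X$ be an $n$-covariant isometry. By Lemma \ref{key}, the vectors $h_i=XC_i$ are the rows of a filter of order $n$. The isometry defined by this filter agrees with $X$ on every $\rho_\gamma C_i$, so it equals $X$.
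\end{proof}

When $n=1$, the operator (\ref{ruelle}) is the {\bf Ruelle operator} $S_H$. When $n=0$, we denote the matrix by $A$ and the operator $f\mapsto A^tf$ by $M_A$. We call $A$ a {\bf unitary field} if $A(\omega)$ is a unitary matrix of size $m(\omega)$, padded with zeros.

\begin{cor}\label{commutant}
The unitary operators on $\K_m$ that commute with $\rho$ are exactly the operators $M_A$ with $A$ a unitary field.
\end{cor}

\begin{proof}
Each such $M_A$ is clearly unitary and commutes with $\rho$. Conversely, a unitary $X$ that commutes with $\rho$ equals $M_A$ for a filter $A$ of order $0$. Then $A^t(\omega)$ is an isometry of $\C^{m(\omega)}$, padded with zeros. It is onto because $A^t(\omega)(X^{-1}C_i)(\omega)=C_i(\omega)$ for all $i$.
\end{proof}

We say that a GMRA {\bf has parameters} $(m,H)$ if there is a unitary $J:V_0\to\K_m$ such that, on $V_0$,
\begin{equation}\label{parameters}
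J\pi_\gamma=\rho_\gamma J\quad(\gamma\in\Gamma)\qquad\text{and}\qquad J\delta^{-1}=S_HJ.
\end{equation}
Recall that an isometry is {\bf pure} if the ranges of its powers have zero intersection.

\begin{cor}\label{hasparameters}
Every admissible GMRA has parameters $(m,H)$ for which $S_H$ is pure.
\end{cor}

\begin{proof}
Take $m$ and $J$ from Stone's Theorem. Since $\delta^{-1}(V_0)\subseteq V_0$, Equation (\ref{piconj}) shows that $J\delta^{-1}J^{-1}$ is a $1$-covariant isometry of $\K_m$. It therefore equals $S_H$ for a filter $H$. It is pure because $S_H^n\K_m=J(V_{-n})$.
\end{proof}

\section{An explicit GMRA with given parameters}
\label{construction}

Let $H$ be a filter for $m$. Write $S=S_H$ and $\W=\K_m\ominus S\K_m$. The numbers $\langle f,S\rho_{-\gamma}C_i\rangle=\langle\rho_{\alpha(\gamma)}f,h_i\rangle$ are the Fourier coefficients of $L[f,h_i]$, so in concrete terms
\[
\W=\Bigl\{f\in\K_m:\sum_{\alpha^*(\zeta)=\omega}\overline{H(\zeta)}f(\zeta)=0\ \text{ for almost every }\omega\Bigr\}.
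\]
Each unitary $\rho_{\alpha(\gamma)}$ maps $S\K_m$ onto itself, and hence maps $\W$ onto itself. On the Hilbert space
\[
\mathcal H^{m,H}=\K_m\oplus\W\oplus\W\oplus\cdots
\]
we may therefore define a unitary representation $\pi$ and an operator $T$ by
\begin{align*}
\pi_\gamma(f_0,f_1,f_2,\ldots)&=(\rho_\gamma f_0,\ \rho_{\alpha(\gamma)}f_1,\ \rho_{\alpha^2(\gamma)}f_2,\ \ldots),\\
T(f_0,f_1,f_2,\ldots)&=(Sf_0+f_1,\ f_2,\ f_3,\ \ldots).
\end{align*}
We identify $\K_m$ with the first summand.

\begin{theorem}\label{model}
The operator $T$ is unitary. If $S_H$ is pure, then the subspaces $V_j^{m,H}=T^{-j}(\K_m)$ form a GMRA relative to $\pi$ and $\delta=T^{-1}$, and this GMRA has parameters $(m,H)$.
\end{theorem}

\begin{proof}
The map $(f_0,f_1)\mapsto Sf_0+f_1$ is unitary from $\K_m\oplus\W$ onto $\K_m$, so $T$ is unitary. From $S\rho_\gamma=\rho_{\alpha(\gamma)}S$ we get $T\pi_\gamma=\pi_{\alpha(\gamma)}T$, which is (\ref{piconj}). For $j\geq0$,
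\[
V_j^{m,H}=\{f:f_n=0\text{ for all }n>j\}\qquad\text{and}\qquad V_{-j}^{m,H}=S^j\K_m.
\]
Thus the subspaces increase and have dense union, and their intersection is zero when $S$ is pure. The core $\K_m$ is $\pi$-invariant, and (\ref{parameters}) holds with $J$ the identity.
\end{proof}

\section{The classification of GMRAs}
\label{equivalence}

The definitions in this section are those of \cite{BFMP}.

\begin{definition}
Two GMRAs $\{V_j\}$ and $\{V_j'\}$, relative to $(\pi,\delta)$ and $(\pi',\delta')$, are {\bf equivalent} if some unitary $U:\mathcal H\to\mathcal H'$ satisfies $U(V_j)=V_j'$, $U\pi_\gamma=\pi'_\gamma U$ and $U\delta=\delta'U$ for all $j$ and $\gamma$. Two filters $H$ and $H'$ for $m$ are {\bf equivalent} if $H'=H^A$ for some unitary field $A$, where
\[
H^A(\omega)=A(\alpha^*(\omega))H(\omega)A^*(\omega).
\]
\end{definition}

For any filter $H$ and unitary field $A$, the $1$-covariant isometry $M_A^{-1}S_HM_A$ sends $f$ to $(H^A)^t(f\circ\alpha^*)$. In particular, it sends $C_i$ to the $i$th row of $H^A$. By Proposition \ref{dictionary}, $H^A$ is a filter and
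\begin{equation}\label{conjugate}
S_{H^A}=M_A^{-1}S_HM_A.
\end{equation}

\begin{theorem}\label{complete}
Two GMRAs with parameters $(m,H)$ and $(m',H')$ are equivalent if and only if $m=m'$ and $H$ is equivalent to $H'$.
\end{theorem}

\begin{proof}
Let $J$ and $J'$ be as in (\ref{parameters}). If $U$ is an equivalence, then the unitary $X=JU^{-1}J'^{-1}$ from $\K_{m'}$ to $\K_m$ intertwines the actions of $\Gamma$ and satisfies $XS_{H'}=S_HX$. Hence $m=m'$, and $X=M_A$ for a unitary field $A$ by Corollary \ref{commutant}. Now (\ref{conjugate}) gives $S_{H'}=S_{H^A}$, so $H'=H^A$.

Conversely, suppose that $m=m'$ and $H'=H^A$. By (\ref{conjugate}), the unitary $P=J'^{-1}M_A^{-1}J$ from $V_0$ to $V_0'$ satisfies $P\pi_\gamma=\pi'_\gamma P$ and $P\delta^{-1}=\delta'^{-1}P$. By the second relation, each of the unitaries $\delta'^nP\delta^{-n}:V_n\to V_n'$, $n\geq0$, extends the one before. Together they define a unitary $U:\mathcal H\to\mathcal H'$ with $U\delta=\delta'U$ and $U(V_j)=V'_j$. For $v\in V_0$ and $n\geq0$,
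\[
U\pi_\gamma\delta^nv=U\delta^n\pi_{\alpha^n(\gamma)}v=\delta'^n\pi'_{\alpha^n(\gamma)}Pv=\pi'_\gamma U\delta^nv.
\]
The vectors $\delta^nv$ are dense, so $U\pi_\gamma=\pi'_\gamma U$.
\end{proof}

It remains to decide which Ruelle operators are pure.

\begin{theorem}\label{dimension}
For any filter $H$, the dimension of $\mathcal R=\bigcap_{n\geq0}S_H^n\K_m$ is at most the essential infimum of $m$.
\end{theorem}

\begin{proof}
Let $f^1,\ldots,f^d\in\mathcal R$ be orthonormal. Fix $n$ and write $f^p=S_H^ng^p$. Since $S_H^n$ is an $n$-covariant isometry, Lemma \ref{key} gives $[g^p,g^q]=L^n[f^p,f^q]$.

Wherever $m(\omega)<d$, the vectors $g^1(\omega),\ldots,g^d(\omega)\in\C^{m(\omega)}$ have a singular Gram matrix $\Phi$. Then $\Phi-I$ has the eigenvalue $-1$, so the absolute values of its entries add up to at least $1$. Integrating, we obtain
\begin{equation}\label{rank}
\mu(\{m<d\})\leq\sum_{p,q=1}^d\bigl\|L^n[f^p,f^q]-\delta_{p,q}\bigr\|_{L^1}.
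\end{equation}
Since $\int[f^p,f^q]\,d\mu=\delta_{p,q}$, the right side tends to $0$ as $n\to\infty$, by Lemma \ref{average}. Hence $m\geq d$ almost everywhere.
\end{proof}

\begin{definition}
An {\bf eigenfilter} is a filter whose first row is almost everywhere equal to $\lambda\varepsilon_1$, for a constant $\lambda$ of modulus $1$.
\end{definition}

\begin{prop}\label{pure}
Let $m$ be finite on a set of positive measure, and let $H$ be a filter for $m$. Then $S_H$ is pure if and only if $H$ is not equivalent to an eigenfilter.
\end{prop}

\begin{proof}
Suppose that $H^A$ is an eigenfilter. Its first row lies in $\K_m$, so $C_1=\varepsilon_1$ and $S_{H^A}C_1=\lambda C_1$. By (\ref{conjugate}), $M_AC_1$ is an eigenvector of $S_H$. It lies in $\mathcal R$, so $S_H$ is not pure.

Now suppose that $\mathcal R\neq\{0\}$. This space is $S_H$-invariant, and it is finite dimensional by Theorem \ref{dimension}. So $S_HF=\lambda F$ for some unit vector $F$, and $|\lambda|=1$ because $S_H$ is an isometry. By Lemmas \ref{key} and \ref{average},
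\[
[F,F]=L^n[S_H^nF,S_H^nF]=L^n[F,F]\longrightarrow1.
\]
Thus $\|F(\omega)\|=1$ and $m(\omega)\geq1$ almost everywhere.

We move $\varepsilon_1$ to $F(\omega)$ by a multiple of a Householder reflection. Put $\theta=F_1/|F_1|$, with $\theta=1$ where $F_1=0$, and put $w=F+\theta\varepsilon_1$. At almost every $\omega$ we have $\|w\|^2=2(1+|F_1|)$ and $\langle\varepsilon_1,w\rangle=\overline\theta(1+|F_1|)$. Hence
\[
A^t(\omega)v=\theta(\omega)\left(\frac{2\langle v,w(\omega)\rangle}{\|w(\omega)\|^2}\,w(\omega)-v\right),\qquad v\in\C^{m(\omega)},
\]
defines a Borel unitary field with $M_AC_1=F$. By (\ref{conjugate}), the first row of $H^A$ is $M_A^{-1}S_HF=\lambda C_1=\lambda\varepsilon_1$.
\end{proof}

Consider all pairs $(m,H)$ in which $m$ is finite on a set of positive measure and satisfies (\ref{consistency}), and $H$ is a filter for $m$ that is not equivalent to an eigenfilter. Identify two pairs when they have the same $m$ and equivalent filters, and call the resulting set $E$.

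\begin{theorem}\label{main}
The assignment $(m,H)\mapsto\{V_j^{m,H}\}$ induces a bijection from $E$ onto the equivalence classes of admissible GMRAs. Its inverse sends a GMRA to its multiplicity function $m$ and the class of the filter with rows $J\delta^{-1}J^{-1}C_i$. In particular, the classes of pairs with $m$ finite almost everywhere correspond exactly to the classes of GMRAs with finite multiplicity function and absolutely continuous spectral measure.
\end{theorem}

\begin{proof}
By Proposition \ref{pure} and Theorem \ref{model}, each pair gives an admissible GMRA with those parameters. By Theorem \ref{complete}, the induced map on $E$ is well defined and injective.

Now take any admissible GMRA. By Corollary \ref{hasparameters}, it has parameters $(m,H)$ with $S_H$ pure, and the rows of $H$ are $S_HC_i=J\delta^{-1}J^{-1}C_i$. This pair represents an element of $E$ by Propositions \ref{dictionary} and \ref{pure}. The given GMRA is equivalent to $\{V_j^{m,H}\}$ by Theorem \ref{complete}.
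\end{proof}

\begin{remark}
The last assertion of Theorem \ref{main} is the classification theorem of \cite{BFMP}. That paper also assumes absolute continuity on $V_1\ominus V_0$, but this is automatic. Indeed, for $v\in V_0$ the numbers $\langle\pi_\gamma\delta v,\delta v\rangle=\langle\pi_{\alpha(\gamma)}v,v\rangle$ are the Fourier coefficients of $L[Jv,Jv]$, so every vector in $V_1$ has a spectral density.

The bijection is also the same as the one in \cite{BFMP}. The canonical GMRA built there from $m$, $H$ and a complementary filter $G$ has core $\K_m$, on which $\pi$ and $\delta^{-1}$ act by $\rho$ and $S_H$. By Theorem \ref{complete}, it is equivalent to $\{V_j^{m,H}\}$ for every choice of $G$.
\end{remark}

\section{Examples}
\label{examples}

We first recover the scalar criteria of \cite[Theorem 3.1]{BJ} and \cite[Section 3]{BLPRR}.

\begin{example}\label{scalar}
If $m$ vanishes on a set of positive measure, as it does for the Journ\'e wavelet, then Theorem \ref{dimension} gives $\mathcal R=\{0\}$. So every filter for $m$ comes from a GMRA. If $m\equiv1$, then $\dim\mathcal R\leq1$, and by Proposition \ref{pure} the excluded filters are exactly those of the form $h(\omega)=\lambda F(\omega)\overline{F(\alpha^*(\omega))}$ with $|\lambda|=|F|=1$. In particular, $h$ comes from a GMRA whenever $|h|\neq1$ on a set of positive measure.
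\end{example}

The next GMRA is admissible, but lies outside the scope of \cite{BFMP}.

\begin{example}
Take $\Gamma=\mathbb Z$ and $\alpha(k)=2k$, and identify $\Gh$ with $[-\frac12,\frac12)$. Let $m=\infty$ on $[-\frac14,\frac14)$ and $m=0$ elsewhere. Then $H=\sqrt2\,\chi_{[-\frac18,\frac18)}I$ satisfies (\ref{filter}), where $I$ is the identity on $\ell^2$. By Example \ref{scalar}, the pair $(m,H)$ represents an element of $E$.
\end{example}

Finally, constant filters show that the bound in Theorem \ref{dimension} is attained, and that the case $m\equiv\infty$ must be excluded from Theorem \ref{main}.

\begin{example}
Let $m\equiv d$, where $1\leq d\leq\infty$, and let $H$ be a constant unitary matrix of size $d$. Then $S_H^n\K_m$ consists of the functions whose Fourier coefficients are supported in $\alpha^n(\Gamma)$. Hence $\mathcal R$ is the $d$-dimensional space of constant functions, on which $S_H$ acts as $H^t$.

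Now take $d=\infty$, and let $H^t$ be unitarily equivalent to the bilateral shift. Any eigenvector of $S_H$ would lie in $\mathcal R$, so there is none. By (\ref{conjugate}), $H$ is not equivalent to an eigenfilter. Nevertheless $S_H$ is not pure, so no GMRA has parameters $(m,H)$.
\end{example}

\end{document}
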